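\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PL}{\PP_{\cL}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sec}{Sec}
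\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symplectic leaves from a bilinear equation]{The symplectic leaves for the
elliptic Poisson bracket on projective space, from one bilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirvasitu, Kanda, and Smith proved that two points of
$\PP\Ext^1(\cL,\cO_E)$ lie on the same symplectic leaf of the
Feigin-Odesskii-Polishchuk bracket exactly when the corresponding extensions have
isomorphic middle terms, and they described the leaves using secant varieties to
the elliptic curve $E$. This paper gives a short proof of both results. The class
$\xi$ of an extension and its epimorphism $\pi$ satisfy the bilinear equation
$\xi\cdot\pi=0$. Solving it for each variable in turn shows that the extensions
with a given middle term form a smooth irreducible variety. Differentiating it
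gives the Poisson tensor.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The base field is $\CC$. Varieties are reduced but may be reducible, and locally
closed subsets are given their reduced structure.

Throughout, $E$ is an elliptic curve, $\cL$ is a line bundle on $E$ of degree
$n\ge 3$, and $r:=\lfloor n/2\rfloor$.

\subsection{The elliptic Poisson bracket}
Trivialize the canonical bundle of $E$ and use Serre duality to write
\[
V\;:=\;\Ext^1(\cL,\cO_E)\;=\;H^0(E,\cL)^*,\qquad \PL\;:=\;\PP V\;\cong\;\PP^{n-1}.
\]
A non-zero $\xi\in V$ gives a point $[\xi]\in\PL$. The sections of $\cL$ embed $E$
in $\PL$ as an elliptic normal curve.

Feigin and Odesskii \cite{FO} and Polishchuk \cite{Pol} constructed a Poisson
structure $\Pi$ on $\PL$; their constructions agree by \cite[Thm.~5.2]{HP1}. The
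definition is recalled in \S\ref{ssect.Pi}. Like every Poisson manifold, $\PL$ has
exactly one partition into connected immersed submanifolds $Y$ satisfying
\[
T_yY\;=\;\im\bigl(\Pi_y:T_y^*\PL\to T_y\PL\bigr)\qquad\text{for all }y\in Y
\]
\cite[Prop.~1.8, Thm.~4.1]{CFM}. These submanifolds are the {\sf symplectic leaves}.

\subsection{The homological leaves}
Each non-zero $\xi\in V$ is the class of a non-split exact sequence
\begin{equation}\label{eq.xi}
0\longrightarrow\cO_E\stackrel{f}{\longrightarrow}\cE
\stackrel{\pi}{\longrightarrow}\cL\longrightarrow 0 .
\end{equation}
The middle term $m(\xi):=\cE$ is a rank-two bundle with determinant $\cL$, and its
isomorphism class depends only on $[\xi]$. Following \cite{CKS}, whose notation is
used where possible, we call
\[
L(\cE)\;:=\;\{[\xi]\in\PL \mid m(\xi)\cong\cE\}
\]
a {\sf homological leaf}.

\subsection{Secant varieties and rank-two bundles}\label{ssect.notn}
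Write $\sigma(D)\in E$ for the sum of the points of a divisor $D$, and put
$\sigma(\cO_E(D)):=\sigma(D)$. For $d\ge1$ and $x\in E$, let $\cN_{d,x}$ be the line
bundle of degree $d$ with $\sigma(\cN_{d,x})=x$, and let
$E^{[d]}_x\cong\PP^{d-1}$ be its complete linear system. The span
$\overline D\subseteq\PL$ of an effective divisor $D$ is the common zero set of the
linear forms in $H^0(E,\cL(-D))$. It is called a {\sf $d$-secant} if $\deg D=d$. Put
\[
\Sec_{d,x}(E):=\bigcup_{D\in E^{[d]}_x}\overline D,\qquad
\Sec_d(E):=\bigcup_{x\in E}\Sec_{d,x}(E),\qquad \Sec_0(E):=\varnothing .
\]
For $1\le d<n$ the $d$-secants form a $\PP^{d-1}$-bundle over the $d^{\rm th}$
symmetric power of $E$, so $\Sec_{d,x}(E)$ and $\Sec_d(E)$ are closed and
irreducible.

Let $\Omega:=\{\omega\in E\mid 2\omega=\sigma(\cL)\}$. The following rank-two
bundles have determinant $\cL$:
\begin{itemize}
\item[-] $\cE_{d,x}:=\cN_{d,x}\oplus(\cL\otimes\cN_{d,x}^{-1})$, for $1\le d\le r$
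and $x\in E$;
\item[-] if $n=2r$ and $\omega\in\Omega$, the non-split self-extension $\cE_\omega$
of $\cL_\omega:=\cN_{r,\omega}$;
\item[-] if $n=2r+1$, the stable bundle $\cE_o$ with this rank and determinant.
\end{itemize}
Atiyah's classification \cite{At} (see \cite[App.~A]{Tu} for stability) says that
$\cE_o$ exists and is unique, and that every indecomposable rank-two bundle with
determinant $\cL$ is isomorphic to $\cE_o$ or to some $\cE_\omega$. When $n=2r$,
note that $\cE_{r,x}\cong\cE_{r,\sigma(\cL)-x}$ and
$\cE_{r,\omega}\cong\cL_\omega\oplus\cL_\omega$.

\subsection{Main results}
The next two theorems are due to Chirvasitu, Kanda, and Smith. Together they
comprise Theorems 1.1--1.5 and 1.7 of \cite{CKS}.

\begin{theorem}[Proposition \ref{prop.smooth} and Theorem \ref{thm.leaves}]
\label{thm.A}
Every non-empty $L(\cE)$ is a smooth, irreducible, locally closed subvariety of
$\PL$ of dimension $n-\dim\End(\cE)$. These subvarieties are precisely the
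symplectic leaves of $\Pi$.
\end{theorem}

\begin{theorem}[Proposition \ref{prop.nonempty}, Theorems \ref{thm.sec} and
\ref{thm.omega}]\label{thm.B}
The following sets are non-empty, and they are all the symplectic leaves of $\Pi$.
\begin{enumerate}
\item For $1\le d<\frac n2$ and $x\in E$, and also for $d=\frac n2$ and
$x\notin\Omega$,
\[
L(\cE_{d,x})\;=\;\Sec_{d,x}(E)-\Sec_{d-1}(E),\qquad\text{of dimension }2d-2.
\]
\item For $n=2r+1$, the open set $L(\cE_o)=\PL-\Sec_r(E)$.
\item For $n=2r$ and $\omega\in\Omega$, two leaves whose union is
$Z_\omega:=\Sec_{r,\omega}(E)-\Sec_{r-1}(E)$:
\begin{itemize}
\item[-] $L(\cE_\omega)$, of dimension $n-2$. It is dense and open in
$\Sec_{r,\omega}(E)$, it is the smooth locus of $Z_\omega$, and it is the set of
points of $Z_\omega$ on exactly one $r$-secant.
\item[-] $L(\cE_{r,\omega})$, of dimension $n-4$. It is the singular locus of
$Z_\omega$, and it is the set of points of $Z_\omega$ on at least two,
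equivalently infinitely many, $r$-secants.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs}
That the $L(\cE)$'s are the symplectic leaves was asserted in \cite[Thm.~1]{FO}. The
proof in \cite{CKS} first identifies each $L(\cE)$ in terms of secant varieties,
then proves it smooth case by case, then shows it is a geometric quotient by
$\Aut(\cE)$, and finally compares its tangent spaces with the image of $\Pi$.

There are two later proofs, both of which allow a stable bundle in place of $\cL$.
Chirvasitu \cite{Ch1} works inside Polishchuk's moduli space of morphisms between
bundles, and uses deformation theory to see that the middle term is constant along
a symplectic leaf. The shortest earlier argument known to us is that of Gorodetsky
and Markarian \cite[Thm.~1]{GM}. They view $\PL$ as a moduli space of filtered
bundles, describe its tangent vectors as first-order deformations, and identify
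$\Pi$ with a differential in a spectral sequence converging to
$\Ext^\bullet(\cE,\cE)$. Their conclusion is that the connected components of the
$L(\cE)$'s are the leaves. For approaches through stacks and symplectic groupoids
see \cite{HP1} and \cite[Rem.~2.1.2]{MP}, and for principal bundles see
\cite{Bal,Ch2}.

\subsection{Content and methods}
The proof of Theorem \ref{thm.A} occupies Sections \ref{sect.prelim} and
\ref{sect.leaves} and starts from the definition of $\Pi$. It uses Serre duality,
long exact sequences, Cramer's rule, and the Leibniz rule. It needs no moduli
spaces, deformation theory, spectral sequences, quotients, or classification of
bundles, and it treats all $\cE$ at once.

As in \cite{CKS}, we parametrize $L(\cE)$ by the map $\Psi$ that sends an
epimorphism $\pi:\cE\to\cL$ to its extension class. The new point is to work with
the graph of $\Psi$, which is cut out by the bilinear equation $\xi\cdot\pi=0$.
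Linearity in $\xi$ makes $\Psi$ a morphism. Linearity in $\pi$ makes $\Psi$ the
restriction of a vector bundle projection to an open set, so that $L(\cE)$ is
locally closed, smooth, and connected. The derivative of the equation,
$\dot\xi\cdot\pi+\xi\cdot\dot\pi=0$, is the relation that characterizes $\Pi$.

Section \ref{sect.secants} deduces Theorem \ref{thm.B} from Atiyah's classification
and one more exact sequence.

Several ingredients are borrowed, and are proved here to keep the paper
self-contained. Lemmas \ref{lem.exact} and \ref{lem.Pi} come from the proofs of
\cite[Lem.~2.1, Prop.~2.3]{HP2}. Forming a vector bundle of homomorphisms over a
constant-rank locus is a familiar device in the study of module varieties; see
\cite{Bon}. Lemma \ref{lem.secant} goes back to Lange and Narasimhan \cite{LN};
see also \cite{Ber} and \cite[\S4.1]{CKS}. Proposition \ref{prop.nonempty} shortens
a dimension count in \cite[\S3]{CKS}. The tangent space argument in Theorem
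\ref{thm.omega} is that of \cite[\S5.2]{CKS}, where it is attributed to Coppens.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results about extensions and the bracket}\label{sect.prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\xi$ is the class of a fixed non-split extension \eqref{eq.xi},
and $\xi^\perp\subseteq H^0(E,\cL)$ is the hyperplane it annihilates. The choice of
the vector $\xi$ over $[\xi]$ gives identifications
\[
T_{[\xi]}\PL\;=\;V/\CC\xi,\qquad T^*_{[\xi]}\PL\;=\;\xi^\perp .
\]

\subsection{Three exact sequences}
A dot denotes the Yoneda product. The one that matters most is the bilinear map
\[
V\times\Hom(\cE,\cL)\longrightarrow\Ext^1(\cE,\cO_E),\qquad
(\eta,\varphi)\mapsto\eta\cdot\varphi .
\]
The connecting homomorphisms attached to \eqref{eq.xi} are products with $\xi$.
(Other sign conventions for them would change $\Pi$ at most by a sign, which does
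not affect its leaves.)

\begin{lemma}\label{lem.exact}
We have $\Hom(\cE,\cO_E)=0$, and the following sequences are exact:
\begin{gather}
0\longrightarrow\CC\xi\longrightarrow V
\xrightarrow{\ \eta\,\mapsto\,\eta\cdot\pi\ }\Ext^1(\cE,\cO_E),\label{eq.ex1}\\
0\longrightarrow\End(\cE)\xrightarrow{\ a\,\mapsto\,\pi a\ }\Hom(\cE,\cL)
\xrightarrow{\ \varphi\,\mapsto\,\xi\cdot\varphi\ }\Ext^1(\cE,\cO_E),\label{eq.ex2}\\
0\longrightarrow\CC\pi\longrightarrow\Hom(\cE,\cL)
\xrightarrow{\ \varphi\,\mapsto\,\varphi f\ }\xi^\perp\longrightarrow0.\label{eq.ex3}
\end{gather}
In particular, $\dim\Hom(\cE,\cL)=n$.
\end{lemma}
\begin{proof}
Apply $\Hom(-,\cO_E)$ to \eqref{eq.xi}. Since $\Hom(\cL,\cO_E)=0$ and the
connecting map $\End(\cO_E)=\CC\to V$ sends $1$ to $\xi\neq0$, we get
$\Hom(\cE,\cO_E)=0$ and \eqref{eq.ex1}. Applying $\Hom(\cE,-)$ now gives
\eqref{eq.ex2}. Applying $\Hom(-,\cL)$ gives \eqref{eq.ex3}, because the connecting
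map $H^0(E,\cL)\to\Ext^1(\cL,\cL)\cong\CC$ is the Serre pairing with $\xi$.
\end{proof}

\subsection{The definition of the bracket}\label{ssect.Pi}
We recall the definition from \cite[\S2.1]{HP2}. Let $\fg:=\sHom(\cE,\cE)$, embed
$\fn:=\sHom(\cL,\cO_E)$ in $\fg$ by $u\mapsto fu\pi$, and let
\[
\delta:H^0(E,\fg/\fn)\longrightarrow H^1(E,\fn)=V
\]
be the connecting homomorphism. The value $\Pi_\xi:\xi^\perp\to V/\CC\xi$ of $\Pi$
at $[\xi]$ is determined by\footnote{In \cite{HP2}, $\fg/\fn$ is written as the
dual of the sheaf of endomorphisms of $\cE$ that preserve $f(\cO_E)$. The two are
identified by the trace form on $\fg$, for which that sheaf is the orthogonal of
$\fn$.}
\begin{equation}\label{eq.defPi}
\Pi_\xi(\pi af)\;=\;\delta(a)+\CC\xi\qquad\text{for all }a\in H^0(E,\fg/\fn).
\end{equation}

\begin{lemma}[Hua-Polishchuk]\label{lem.Pi}
If $\varphi\in\Hom(\cE,\cL)$ and $\eta\in V$ satisfy
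$\eta\cdot\pi=\xi\cdot\varphi$, then $\Pi_\xi(\varphi f)=\eta+\CC\xi$.
\end{lemma}
\begin{proof}
In a local frame of $\cE$ beginning with $f$, the subsheaf $\fn$ consists of the
strictly upper triangular matrices and $\pi a$ is the bottom row of $a$. Hence
$a\mapsto(\pi a,\tr a)$ is an isomorphism $\fg/\fn\to\sHom(\cE,\cL)\oplus\cO_E$,
and $\varphi=\pi a$ for some $a\in H^0(E,\fg/\fn)$. The diagram
\[
\begin{CD}
0@>>>\fn@>>>\fg@>>>\fg/\fn@>>>0\\
@. @V{-\circ\pi}VV @| @VV{\pi\circ-}V @.\\
0@>>>\sHom(\cE,\cO_E)@>{f\circ-}>>\fg@>{\pi\circ-}>>\sHom(\cE,\cL)@>>>0
\end{CD}
\]
commutes and has exact rows, so $\delta(a)\cdot\pi=\xi\cdot\varphi=\eta\cdot\pi$ by
naturality of connecting maps. By \eqref{eq.ex1}, $\delta(a)-\eta\in\CC\xi$. Now
apply \eqref{eq.defPi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The homological leaves are smooth and are the symplectic leaves}
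\label{sect.leaves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The bilinear equation}
Fix $\cE$ with $L(\cE)\neq\varnothing$, and put
\[
H:=\Hom(\cE,\cL),\qquad U:=\{\pi\in H\mid\pi\text{ is an epimorphism}\},\qquad
e:=\dim\End(\cE).
\]
The set $U$ is non-empty, and it is Zariski-open in $H$ because $E$ is complete.
It is therefore smooth and irreducible of dimension $n$.

The kernel of any $\pi\in U$ is a line bundle isomorphic to
$\det\cE\otimes\cL^{-1}\cong\cO_E$. So $\pi$ belongs to an extension \eqref{eq.xi},
which does not split because $\Hom(\cE,\cO_E)=0$. Let $\Psi(\pi)\in\PL$ be the point
given by its class. Then $\Psi(U)=L(\cE)$. By \eqref{eq.ex1}, for all $\pi\in U$
and $[\xi]\in\PL$,
\begin{equation}\label{eq.key}
\Psi(\pi)=[\xi]\quad\Longleftrightarrow\quad\xi\cdot\pi=0 .
\end{equation}

The next proof uses the following consequence of Cramer's rule twice: if a matrix
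of regular functions on a variety has the same rank at every point, then its
kernels form a subbundle of the trivial bundle.

\begin{proposition}\label{prop.smooth}
The set $L(\cE)$ is a smooth, irreducible, locally closed subvariety of $\PL$ of
dimension $n-e$, and $\Psi:U\to L(\cE)$ is a morphism whose differential is
surjective at every point.
\end{proposition}
\begin{proof}
First solve \eqref{eq.key} for $\xi$. The linear map $\eta\mapsto\eta\cdot\pi$ on $V$
depends linearly on $\pi$, and for $\pi\in U$ its kernel is the line $\Psi(\pi)$.
These lines form a subbundle of $U\times V$, so $\Psi:U\to\PL$ is a morphism.

Now solve for $\pi$. The linear map $\varphi\mapsto\xi\cdot\varphi$ on $H$ depends
linearly on $\xi$. Hence the set $R\subseteq\PL$ where its kernel has dimension $e$
is locally closed, and
\[
K\;:=\;\{([\xi],\varphi)\in R\times H\mid\xi\cdot\varphi=0\}
\]
is a vector bundle of rank $e$ over $R$. By \eqref{eq.ex2},
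$\Psi(U)=L(\cE)\subseteq R$. So \eqref{eq.key} says that the open subset
$K\cap(R\times U)$ of $K$ is the graph of $\Psi$. Thus $U$ is isomorphic to an open
subset of $K$, and $\Psi$ is the restriction of the bundle projection $K\to R$.

That projection is locally of the form $W\times\CC^e\to W$. In particular it is an
open map with surjective differentials, and $R$ is smooth at the image of each
smooth point of $K$. Since $U$ is smooth and irreducible of dimension $n$, its image
$L(\cE)$ is a smooth irreducible open subset of $R$ of dimension $n-e$.
\end{proof}

\subsection{The derivative of the bilinear equation}

\begin{theorem}\label{thm.leaves}
For every non-split extension \eqref{eq.xi}, with class $\xi$,
\begin{equation}\label{eq.dPsi}
d\Psi_\pi(\varphi)\;=\;-\Pi_\xi(\varphi f)\qquad\text{for all }\varphi\in H=T_\pi U.
\end{equation}
Consequently, the non-empty $L(\cE)$'s are the symplectic leaves of $\Pi$.
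\end{theorem}
\begin{proof}
For small $t\in\CC$, write $\Psi(\pi+t\varphi)=[\xi(t)]$ with $\xi(t)\in V$
holomorphic in $t$ and $\xi(0)=\xi$. By \eqref{eq.key},
$\xi(t)\cdot(\pi+t\varphi)=0$ in the fixed vector space $\Ext^1(\cE,\cO_E)$.
Differentiating at $t=0$ gives
\[
\xi'(0)\cdot\pi+\xi\cdot\varphi\;=\;0 .
\]
By Lemma \ref{lem.Pi}, $\Pi_\xi(\varphi f)=-\xi'(0)+\CC\xi$, which is
\eqref{eq.dPsi}.

By \eqref{eq.ex3}, every element of $\xi^\perp$ has the form $\varphi f$.
Proposition \ref{prop.smooth} and \eqref{eq.dPsi} therefore give
\[
T_{[\xi]}L(\cE)\;=\;\im(d\Psi_\pi)\;=\;\im(\Pi_\xi).
\]
The non-empty $L(\cE)$'s partition $\PL$. Being smooth, irreducible, and locally
closed, they are connected submanifolds. Hence they are the symplectic leaves.
\end{proof}

This proves Theorem \ref{thm.A}. The next two remarks are not used later.

\begin{remark}
The quotient description of $L(\cE)$ in \cite[\S5]{CKS} is a by-product. Each point
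of $L(\cE)$ has a neighborhood $W$ on which $K$ has a section
$w\mapsto(w,\pi_w)$ with $\pi_w\in U$. By \eqref{eq.ex2}, $(w,a)\mapsto(w,\pi_wa)$
is an isomorphism $W\times\End(\cE)\to K|_W$. If $\pi_wa\in U$, then
\eqref{eq.ex2} applied to $\pi_wa$ gives $\pi_w=\pi_wab$ for some $b$, so $ab=1$ and
$a\in\Aut(\cE)$. Hence $\Psi^{-1}(W)\cong W\times\Aut(\cE)$, and $U\to L(\cE)$ is a
Zariski-locally trivial principal $\Aut(\cE)$-bundle.
\end{remark}

\begin{remark}
Formula \eqref{eq.defPi} also defines the bracket on $\PP\Ext^1(\cF,\cO_E)$ for any
stable bundle $\cF$ of positive degree \cite[\S2.1]{HP2}. Here $\End(\cF)=\CC$,
$\Hom(\cF,\cO_E)=0$, and the kernel of an epimorphism $\cE\to\cF$ from a middle term
is $\det\cE\otimes(\det\cF)^{-1}\cong\cO_E$. So the proof of Theorem \ref{thm.A}
applies unchanged, with block matrices in Lemma \ref{lem.Pi}, and recovers
\cite[Thm.~A]{Ch1}.
\end{remark}

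%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The leaves in terms of the partial secant varieties}\label{sect.secants}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The secants through a point}

\begin{lemma}\label{lem.secant}
Let $[\xi]\in\PL$ and $\cE=m(\xi)$. If $1\le d<n$ and $x\in E$, then
\[
\{D\in E^{[d]}_x\mid[\xi]\in\overline D\}
\]
is a linear subsystem of $E^{[d]}_x$ isomorphic to $\PP\Hom(\cE,\cN_{d,x})$. If
$\cN$ is a line bundle of degree $\le0$, then $\Hom(\cE,\cN)=0$.
\end{lemma}
\begin{proof}
Let $\cN$ be a line bundle of degree $<n$. Since $\Hom(\cL,\cN)=0$, applying
$\Hom(-,\cN)$ to \eqref{eq.xi} gives an exact sequence
\begin{equation}\label{eq.ex4}
0\longrightarrow\Hom(\cE,\cN)\longrightarrow H^0(E,\cN)
\xrightarrow{\ s\,\mapsto\,s\cdot\xi\ }\Ext^1(\cL,\cN)=\Hom(\cN,\cL)^* .
\end{equation}
Under Serre duality $s\cdot\xi$ is the functional $t\mapsto\xi(ts)$. If $s\ne0$ has
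divisor $D$, then the products $ts$ make up $H^0(E,\cL(-D))$, so $s\cdot\xi=0$ if
and only if $[\xi]\in\overline D$. This proves the first claim. If $\deg\cN\le0$,
then $D$ can only be the zero divisor, whose span is empty.
\end{proof}

\subsection{The bundles that occur as middle terms}
Let $d(\cE)$ be the least degree of a line bundle $\cN$ with $\Hom(\cE,\cN)\neq0$.
Call such an $\cN$ of degree $d(\cE)$ a {\sf minimal target} of $\cE$.

\begin{lemma}\label{lem.table}
The bundles in \S\ref{ssect.notn} have the following invariants.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|c|c|c|c}
\cE&&d(\cE)&\text{minimal targets }\cN&\dim\Hom(\cE,\cN)&\dim\End(\cE)\\ \hline
\cE_{d,x}&(2d<n)&d&\cN_{d,x}&1&n-2d+2\\
\cE_{r,x}&(n=2r,\ x\notin\Omega)&r&\cN_{r,x},\ \cN_{r,\sigma(\cL)-x}&1&2\\
\cE_{r,\omega}&(n=2r,\ \omega\in\Omega)&r&\cL_\omega&2&4\\
\cE_\omega&(n=2r,\ \omega\in\Omega)&r&\cL_\omega&1&2\\
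\cE_o&(n=2r+1)&>r&&&1
\end{array}
\]
\end{lemma}
\begin{proof}
For line bundles $\cN$ and $\cN'$, the dimension of $\Hom(\cN,\cN')$ is $1$ if
$\cN\cong\cN'$ and is $\max\{0,\deg\cN'-\deg\cN\}$ otherwise. This gives the first
three rows. The last row follows from stability.

For the fourth, use the non-split sequence
$0\to\cL_\omega\xrightarrow{i}\cE_\omega\xrightarrow{q}\cL_\omega\to0$. It shows that
$\Hom(\cE_\omega,\cN)\neq0$ if and only if $\Hom(\cL_\omega,\cN)\neq0$. A map
$\cE_\omega\to\cL_\omega$ vanishes on $\im(i)$, since otherwise the sequence would
split, so $\Hom(\cE_\omega,\cL_\omega)=\CC q$. Applying $\Hom(\cE_\omega,-)$ now gives
$\dim\End(\cE_\omega)\le2$, and $1$ and $iq$ are linearly independent.
\end{proof}

\begin{proposition}\label{prop.nonempty}
$L(\cE)\neq\varnothing$ if and only if $\cE$ is isomorphic to a bundle in the table.
\end{proposition}
\begin{proof}
($\Rightarrow$) By Lemma \ref{lem.secant}, $\cE$ has no line bundle of degree $\le0$
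as a summand. So it is either some $\cE_{d,x}$ or indecomposable, and Atiyah's
classification applies.

($\Leftarrow$) Since $d(\cE)\ge1$, we have $\Hom(\cE,\cO_E)=0$. By Riemann-Roch and
Serre duality, $h^0(\cE)=n$ and, for $p\in E$,
\[
h^0(\cE(-p))\;=\;n-2+\dim\Hom(\cE,\cO_E(p)).
\]
Because $n\ge3$, the table shows that the last term is $0$ unless
$\cE\cong\cE_{1,p}$, in which case it is $1$. So the variety
$\{(p,f)\in E\times H^0(E,\cE)\mid f(p)=0\}$ has fibers of dimension $n-2$ over $E$,
apart from at most one of dimension $n-1$. Its dimension is thus at most $n-1$, so
some section $f$ vanishes nowhere. The cokernel of $f$ is $\det\cE\cong\cL$, and the
resulting extension does not split because $\Hom(\cE,\cO_E)=0$.
\end{proof}

\subsection{Description of the leaves}

\begin{theorem}\label{thm.sec}
Let $1\le d\le r$ and $x\in E$. Then
\[
\Sec_{d,x}(E)-\Sec_{d-1}(E)\;=\;
\begin{cases}
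L(\cE_\omega)\sqcup L(\cE_{r,\omega})&\text{if $n=2d$ and $x=\omega\in\Omega$,}\\
L(\cE_{d,x})&\text{otherwise.}
\end{cases}
\]
If $n=2r+1$, then $\PL-\Sec_r(E)=L(\cE_o)$. The dimensions of these leaves are as
stated in Theorem \ref{thm.B}.
\end{theorem}
\begin{proof}
Let $\cE=m(\xi)$. By Lemma \ref{lem.secant}, $[\xi]\in\Sec_{d,x}(E)$ if and only if
$\Hom(\cE,\cN_{d,x})\ne0$. Since the $\Sec_k(E)$'s increase with $k$, the same lemma
shows that, for $0\le k\le r$, $[\xi]\in\Sec_k(E)$ if and only if $d(\cE)\le k$.
Hence $[\xi]\in\Sec_{d,x}(E)-\Sec_{d-1}(E)$ exactly when $\cN_{d,x}$ is a minimal
target of $\cE$, and $[\xi]\notin\Sec_r(E)$ exactly when $d(\cE)>r$. By Proposition
\ref{prop.nonempty}, the equalities can now be read from the table. The dimensions
follow from its last column and Proposition \ref{prop.smooth}.
\end{proof}

It remains to tell apart the two leaves in
$Z_\omega=\Sec_{r,\omega}(E)-\Sec_{r-1}(E)$.

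\begin{theorem}\label{thm.omega}
Let $n=2r$ and $\omega\in\Omega$.
\begin{enumerate}
\item A point of $L(\cE_\omega)$ lies on exactly one $r$-secant, and a point of
$L(\cE_{r,\omega})$ on infinitely many.
\item $L(\cE_\omega)$ is dense and open in $\Sec_{r,\omega}(E)$.
\item The smooth locus of $Z_\omega$ is $L(\cE_\omega)$ and its singular locus is
$L(\cE_{r,\omega})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $[\xi]\in Z_\omega$. By Lemmas \ref{lem.secant} and \ref{lem.table}, the
effective divisors $D$ of degree $r$ with $[\xi]\in\overline D$ all lie in
$E^{[r]}_\omega$. There is exactly one if $m(\xi)\cong\cE_\omega$, and they form a
pencil if $m(\xi)\cong\cE_{r,\omega}$. Distinct $D$'s have distinct spans: $\cL(-D)$
has degree $r\ge2$, hence no base points, so $D$ is the scheme-theoretic
intersection $\overline D\cap E$.

(2) By \eqref{eq.ex4}, $\Hom(m(\xi),\cL_\omega)$ is the kernel of a matrix that is
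linear in $\xi$, so the subset of $\PL$ where it has dimension $\ge2$ is closed.
Removing this subset and $\Sec_{r-1}(E)$ from the irreducible variety
$\Sec_{r,\omega}(E)$ leaves $L(\cE_\omega)$, which is non-empty.

(3) By (2) and Proposition \ref{prop.smooth}, $\Sec_{r,\omega}(E)$ has dimension
$n-2$ and is smooth along $L(\cE_\omega)$. Let $[\xi]\in L(\cE_{r,\omega})$. Each
$p\in E$ belongs to some member $D$ of the pencil in (1), and the linear space
$\overline D\subseteq\Sec_{r,\omega}(E)$ contains both $[\xi]$ and $p$. So the
embedded tangent space to $\Sec_{r,\omega}(E)$ at $[\xi]$ contains $E$, and is
therefore all of $\PL$. Hence $[\xi]$ is a singular point of $\Sec_{r,\omega}(E)$,
and of its open subset $Z_\omega$.
\end{proof}

This completes the proof of Theorem \ref{thm.B}.

\end{document}
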